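\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\col}{\mathrm{col}}

\title{Worst case expansions over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when monadic NIP survives overlaying two structures that agree on a common reduct. Over every base theory there is a largest class of monadically NIP expansions closed under overlays, namely those inducing a mutually algebraic structure on each indiscernible set of the base. We also identify the expansions that can be overlaid with every other one, and give an exact criterion for an arbitrary pair. The same method shows that a monadically NIP structure stays monadically NIP when all of its automorphisms and partial elementary maps are named, and that a theory is monadically NIP if and only if every expansion of a model by two automorphisms is dp-minimal.
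\end{abstract}

\maketitle

\section{Introduction}

A theory is \emph{monadically NIP} if no expansion of a model by unary predicates has the independence property. This dividing line goes back to Baldwin and Shelah \cite{BS}, and it is easily crossed. An equivalence relation $E$ with infinitely many infinite classes is monadically NIP, but for a suitable permutation $\sigma$ the relations $E$ and $\sigma(E)$ are the rows and columns of a grid, on which one unary predicate codes any graph.

Braunfeld and Laskowski \cite{BL} showed that this example is typical. Mutually algebraic structures can be overlaid freely \cite{La}, and purely monadic structures can be overlaid with anything monadically NIP. Every other pair has an overlay that is not monadically NIP. Their theorem allows the two structures to be aligned by an arbitrary bijection. However, many natural expansions have to respect some structure that is already present. If $\sigma$ is an automorphism of $E$, no grid appears. We solve the worst case problem under any constraint of this kind.

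Fix a complete $L_0$-theory $T_0$, the \emph{base}. An \emph{expansion} of $T_0$ is a complete theory $T\supseteq T_0$ in a language $L\supseteq L_0$. Given a family of expansions, rename their symbols so that the languages pairwise meet in $L_0$. An \emph{overlay} of the family is any completion of their union. The setting of \cite{BL} is the case where $T_0$ is the theory of an infinite set. In general, the answer is governed by the \emph{indiscernible sets} of $T_0$, by which we always mean infinite, totally indiscernible sets of elements.

\begin{definition}\label{def:main}
Let $T$ be a monadically NIP expansion of $T_0$.
\begin{itemize}
\item $T$ is \emph{mutually algebraic over $T_0$} if, for every $L_0$-indiscernible set $I$ in a model of $T$, the structure induced on $I$ by the parameter-free $L$-formulas is mutually algebraic.
\item $T$ is \emph{monadic over $T_0$} if the following holds for every $L$-indiscernible sequence $(a_tb_t:t\in\Q)$ of pairs of elements. If $(a_t)$ and $(b_t)$ are mutually $L_0$-indiscernible and one of them is an $L_0$-indiscernible set, then they are mutually $L$-indiscernible.
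\end{itemize}
\end{definition}

\begin{theorem}\label{big}
Let $T$ be a monadically NIP expansion of $T_0$.
\begin{enumerate}
\item Every overlay of $T$ with a monadically NIP expansion of $T_0$ is monadically NIP if and only if $T$ is monadic over $T_0$.
\item Every overlay of two copies of $T$ is monadically NIP if and only if $T$ is mutually algebraic over $T_0$.
\item Every overlay of any family of expansions that are mutually algebraic over $T_0$ is monadically NIP and mutually algebraic over $T_0$. It is monadically stable if each member of the family is.
\end{enumerate}
\end{theorem}

Over a pure set these are the two classes of \cite{BL}. Over other bases they are much larger. For instance, a monadically NIP theory is mutually algebraic over itself, which suggests the following theorem.

\begin{theorem}\label{auto}
The following are equivalent for a complete theory $T$.
\begin{enumerate}
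\item $T$ is monadically NIP.
\item Every expansion of a model of $T$ by any family of partial elementary maps is monadically NIP.
\item Every expansion of a model of $T$ by two automorphisms is dp-minimal.
\end{enumerate}
If $T$ is monadically stable, then so are the expansions in $(2)$.
\end{theorem}

Thus an arbitrary tree with an arbitrary group of automorphisms is monadically NIP. Stability and NIP have no such closure property, since an algebraically closed field with a generic automorphism has the independence property (see \cite{CP}).

Apart from \cite{BL} and \cite{La}, the closest earlier results concern linear orders. Simon \cite{Si} proved that a linear order with monotone relations is dp-minimal. Dobrowolski and Mennuni \cite[Proposition 6.37]{DM} proved that linear orders with a group action are NIP in the sense of positive logic. For binary relations over a linear order, where the conditions of Definition~\ref{def:main} are vacuous, closure under overlays follows from the theory of twin-width \cite{TW}.

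Section 3 analyzes indiscernible arrays and extracts a test for monadic NIP that involves only atomic formulas. Section 4 applies the test to elementary maps, to least-witness functions, and to subsets of definable sets. Section 5 proves Theorem~\ref{big} and gives the criterion for an arbitrary pair of expansions.

\section{Preliminaries}

Structures are infinite and languages are relational, with maps named by their graphs. A structure has a property if its theory does. We work in a large model $\CC$ of the theory at hand, all of whose reducts are sufficiently saturated and strongly homogeneous. Sequences are indexed by $\Q$ or by an open interval of $\Q$. A set \emph{cuts} an indiscernible sequence if the sequence is not indiscernible over it.

Monadic NIP passes to reducts, and more generally to structures definable on singletons. It depends only on the universal part of a theory \cite[Proposition 2.5]{BLex}. Our main tools are the following results of Braunfeld and Laskowski.

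\begin{fact}[{\cite[Theorem 1.1]{BLchar}, as corrected; see also \cite{BLind}}]\label{char}
A complete theory is monadically NIP if and only if it has both of the following properties.
\begin{itemize}
\item (Dp-minimality) No element cuts both of two mutually indiscernible sequences.
\item (Triviality) If a set cuts an indiscernible sequence without endpoints, then one of its elements does.
\end{itemize}
Otherwise, there are a formula $\phi(\bar x,\bar y,z)$, tuples $\bar d_s,\bar e_t$, and elements $c_{s,t}$ for $s,t\in\Q$, such that $\phi(\bar d_s,\bar e_t,c_{s',t'})$ holds exactly when $(s,t)=(s',t')$.
\end{fact}

\begin{fact}[{\cite[Theorems 1.2 and 3.21]{BLex}}]\label{exist}
Let $T$ be a complete theory.
\begin{enumerate}
\item If $T$ is not monadically NIP, then some substructure $P$ of a model of $T$ admits pre-coding by an existential formula $\phi(\bar x,\bar y,z)$, possibly with parameters. That is, there are tuples $(\bar d_s:s\in\Q)$ and elements $(c_{s,t}:s<t)$ such that, whenever $s'<s<t<t'$,
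$$P\models\phi(\bar d_s,\bar d_t,c_{s,t})\wedge\neg\phi(\bar d_{s'},\bar d_t,c_{s,t})\wedge\neg\phi(\bar d_s,\bar d_{t'},c_{s,t}).$$
\item If $T$ is monadically NIP and no atomic formula has the order property, then $T$ is monadically stable.
\end{enumerate}
\end{fact}

A structure is \emph{mutually algebraic} if no expansion of a model of its theory by unary predicates has the finite cover property. Such structures are monadically NIP, and we need only two further facts about them.

\begin{fact}[{\cite[Lemma 5.1 and Proposition 5.3]{BL}}]\label{MA}
\leavevmode
\begin{enumerate}
\item If $N_1,N_2$ are mutually algebraic structures with the same universe and disjoint languages, then $(N_1,N_2)$ is mutually algebraic.
\item If $N$ is not mutually algebraic and is at least as large as its language, then $(N,\pi)$ is not monadically NIP for some permutation $\pi$ of $N$.
\end{enumerate}
\end{fact}

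An \emph{array} is a family $\bar a=(\bar a_{s,t}:s,t\in\Q)$ of tuples of a fixed finite length. \emph{Row $s$} is the sequence $(\bar a_{s,t}:t\in\Q)$, \emph{column $t$} is $(\bar a_{s,t}:s\in\Q)$, and $\bar a^\top$ is the transpose. Each \emph{coordinate} of $\bar a$ is an array of elements. The array is \emph{indiscernible} if its type is unchanged by $(s,t)\mapsto(\alpha s,\beta t)$, for all $\alpha,\beta\in Aut(\Q,<)$.

By the product Ramsey theorem and compactness, from any array we may \emph{extract} an indiscernible array that satisfies every formula holding on all finite subgrids of a given shape in the original. If the original was indiscernible in a reduct, then its type in that reduct is unchanged.

\section{Arrays that remember rows or columns}

We start in dimension one. A \emph{strand} of an indiscernible sequence of possibly infinite tuples is the sequence of elements formed by one coordinate. Strands $u,v$ are \emph{linked} if $u_0$ cuts $v$. By indiscernibility, the index $0$ may be replaced by any other. The next lemma is close to Blumensath's analysis of indiscernible sequences in \cite{Bl}.

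\begin{lemma}\label{link}
Suppose $T$ is monadically NIP, and fix an indiscernible sequence.
\begin{enumerate}
\item Linking is an equivalence relation on the non-constant strands, and constant strands are linked to nothing. Unlinked strands are mutually indiscernible.
\item If a set $V$ of strands is closed under linking, then the sequence $(V_t)$ is indiscernible over the entries of all the other strands.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note the following for sets $X,Y$ of strands.
\begin{itemize}
\item[$(*)$] If $(X_t)$ is indiscernible over the entries of $Y$, then no $X_q$ cuts $(Y_t)$.
\end{itemize}
Indeed, let $\bar t,\bar t'$ be increasing tuples of equal length and take $r$ below both. Then
$$\tp(X_qY_{\bar t})=\tp(X_rY_{\bar t})=\tp(X_rY_{\bar t'})=\tp(X_qY_{\bar t'}).$$

(1) If $u_0$ does not cut $v$, then $v$ is indiscernible over $u$ by triviality. By $(*)$ and triviality, $u$ is also indiscernible over $v$. So linking is symmetric and unlinked strands are mutually indiscernible. A constant strand is cut by nothing, while a non-constant strand is cut by its own entries. Finally, if $v$ were linked to two unlinked strands, then $v_0$ would contradict dp-minimality.

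(2) Let $u\notin V$. No entry of $V$ cuts $u$, so $u$ is indiscernible over the entries of $V$. By $(*)$, no entry of $u$ cuts $(V_t)$. Now apply triviality.
\end{proof}

The columns of an indiscernible array form an indiscernible sequence, whose strands are the rows of the coordinates. So it makes sense to ask whether two such rows are linked, and likewise for two columns.

\begin{definition}
An indiscernible array $u$ of elements \emph{remembers columns} if $u_{0,0}$ cuts row $1$, and \emph{remembers rows} if $u_{0,0}$ cuts column $1$. For an indiscernible array $\bar a$, let $\col(\bar a)$ be the set of coordinates that remember columns.
\end{definition}

In a monadically NIP theory, $u$ remembers columns if and only if some two, equivalently any two, rows with distinct indices are linked. Whatever an array remembers in a reduct, it remembers in the full language.

\begin{lemma}\label{four}
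Suppose $T$ is monadically NIP and $u$ is an indiscernible array of elements. Exactly one of the following holds.
\begin{enumerate}
\item $u$ is constant.
\item $u$ remembers columns.
\item $u$ remembers rows.
\item The entries of $u$ are distinct and form an indiscernible set.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly each of (1) and (4) excludes the other three. Suppose (2) and (3) both hold. Then $u_{1,1}$ cuts row $0$ and column $0$. Any finite set of indices can be moved into $(0,\infty)$ while fixing $1$, so $u_{1,1}$ cuts both $(u_{0,t}:t>0)$ and $(u_{s,0}:s>0)$. These sequences are mutually indiscernible because $u$ is indiscernible. This contradicts dp-minimality.

Now suppose (1)--(3) fail. If the rows were constant, then the columns would be equal and non-constant, giving (3). So the rows are non-constant, and so are the columns. By Lemma~\ref{link}, each row is indiscernible over the other rows, and each column is indiscernible over the other columns.

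Take distinct positions $p_1,\dots,p_n$. We move them without changing the type of the corresponding tuple. First slide them within their rows, preserving the order in each row, until they lie in distinct columns. Each is now alone in its column, so we may move $p_i$ to row $i$. Each is now alone in its row, so we may move it to column $0$. Thus $\tp(u_{p_1},\dots,u_{p_n})=\tp(u_{1,0},\dots,u_{n,0})$, which gives (4).
\end{proof}

For a set $V$ of coordinates of $\bar a$ and $t\in\Q$, let $\bar a[V,t]$ be the tuple obtained from $\bar a_{0,0}$ by replacing $v_{0,0}$ with $v_{0,t}$ for each $v\in V$. Call two coordinates \emph{row-linked} if their rows with index $0$ are linked.

\begin{lemma}\label{shift}
Suppose $T$ is monadically NIP and $\bar a$ is an indiscernible array. If $V$ is closed under row-linking, then $\tp(\bar a[V,t])$ does not depend on $t$. The set $\col(\bar a)$ is closed under row-linking.
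\end{lemma}

\begin{proof}
The first statement is Lemma~\ref{link}(2) for row $0$. For the second, suppose $u$ is row-linked to $v\in\col(\bar a)$. Consider row $0$ of $u$, row $0$ of $v$, row $1$ of $v$, and row $1$ of $u$. Each is linked to the next, so the first is linked to the last.
\end{proof}

These properties have a converse in which only atomic formulas need to be checked. This is what will let us treat the factors of an overlay one at a time.

\begin{proposition}\label{test}
Let $T$ be a complete theory. Suppose each indiscernible array $\bar a$ is assigned a set $V(\bar a)$ of its coordinates so that:
\begin{enumerate}
\item[(i)] $V(\bar a)$ contains every non-constant coordinate $u$ for which $u_{s,t}$ depends only on $t$;
\item[(ii)] $V(\bar a)$ and $V(\bar a^\top)$ are disjoint; and
\item[(iii)] the quantifier-free type of $\bar a[V(\bar a),t]$ does not depend on $t$.
\end{enumerate}
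Then $T$ is monadically NIP.
\end{proposition}

\begin{proof}
Suppose not. Take $P$ and $\phi=\exists\bar w\,\psi(\bar x,\bar y,z,\bar w)$ from Fact~\ref{exist}(1), with $\psi$ quantifier-free. Name $P$ by a predicate and relativize the quantifiers of $\phi$ to it. For $s<0<t$, list $\bar d_s$, $\bar d_t$, $c_{s,t}$, witnesses for $\phi$, and the parameters in a single tuple. Reindex and extract an indiscernible array $\bar a$. Apart from the parameters, which are constant coordinates, it has the form $(\bar d_s,\bar e_t,c_{s,t},\bar w_{s,t})$. All its entries lie in $P$, and we have
$$\psi(\bar d_0,\bar e_0,c_{0,0},\bar w_{0,0}),\qquad\neg\phi(\bar d_0,\bar e_1,c_{0,0}),\qquad\neg\phi(\bar d_{-1},\bar e_0,c_{0,0}).$$

Suppose $c\notin V(\bar a)$. By (i), $\bar a[V(\bar a),1]=(\bar d_0,\bar e_1,c_{0,0},\bar w')$ for some $\bar w'$ from $P$. By (iii) this tuple satisfies $\psi$, a contradiction. So $c\notin V(\bar a^\top)$ by (ii). Then $\bar a^\top[V(\bar a^\top),-1]$ witnesses $\phi(\bar d_{-1},\bar e_0,c_{0,0})$, again a contradiction.
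\end{proof}

If $V(\bar a)=\col(\bar a)$ is computed in any monadically NIP reduct, then (i) is clear and (ii) holds by Lemma~\ref{four}. In that case only (iii) is at issue.

\section{Relations that can always be added}

\begin{definition}
Let $M$ be a monadically NIP $L$-structure. A relation $R\subseteq M^k$ is \emph{compatible} with $M$ if, for every indiscernible array $\bar a$ of $k$-tuples in a model of $Th(M,R)$, the truth value of $R(\bar a[\col(\bar a),t])$ does not depend on $t$. Here $\col$ is computed in $L$.
\end{definition}

By Lemma~\ref{shift} and Proposition~\ref{test}, we have the following.

\begin{corollary}\label{compat}
The expansion of a monadically NIP structure by all relations compatible with it is monadically NIP.
\end{corollary}

We treat elementary maps in the generality needed for Section 5. Say that a monadically NIP expansion $T$ of $T_0$ is \emph{faithful} if every $L$-indiscernible array of elements that remembers columns in $L$ already does so in $L_0$.

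\begin{proposition}\label{maps}
If $T$ is a faithful expansion of $T_0$ and $M\models T$, then every partial $L_0$-elementary map $f$ on $M$ is compatible with $M$.
\end{proposition}

\begin{proof}
Note that $f$ is injective and $L_0$-elementary in every model of $Th(M,f)$. Let $(u,v)$ be an indiscernible array of pairs in such a model. If both or neither of $u,v$ remember columns, the required invariance is immediate from indiscernibility. Replacing $f$ by its inverse if necessary, we may assume that $v$ remembers columns and $u$ does not. We show that $f(u_{0,0})=v_{0,t}$ fails for every $t$.

If it holds for $t=0$, then $f$ maps $u$ to $v$ entry by entry, so the two arrays have the same $L_0$-type. By faithfulness $v$ remembers columns in $L_0$. Hence so does $u$, a contradiction. If it holds for some $t\neq0$, then $f(u_{0,0})=v_{0,2t}$ as well. So the rows of $v$ are constant, and $v$ does not remember columns.
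\end{proof}

\begin{proof}[Proof of Theorem~\ref{auto}]
For $(1)\Rightarrow(2)$, apply Proposition~\ref{maps} with $T_0=T$, and then Corollary~\ref{compat}. The graph of a partial injection does not have the order property, so the statement about monadic stability follows from Fact~\ref{exist}(2). Fact~\ref{char} gives $(2)\Rightarrow(3)$.

For $(3)\Rightarrow(1)$, suppose $T$ is not monadically NIP. Take $\phi$ and an array $(\bar d_s,\bar e_t,c_{s,t})$ as in Fact~\ref{char}, absorbing any parameters into $\bar e_t$. We may assume the array is indiscernible in a Skolemization of $T$. Let $M\models T$ be the reduct of its Skolem hull. Then $Aut(\Q,<)^2$ acts on $M$ by automorphisms. Let $\sigma$ and $\tau$ be induced by $s\mapsto s+1$ and $t\mapsto t+1$, and put
$$\chi(z,\bar x,\bar x'):=\exists\bar y\,\big(\sigma(\bar y)=\bar y\wedge\phi(\bar x,\bar y,z)\wedge\neg\phi(\bar x',\bar y,z)\big).$$

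We claim that, for integers $i,k,\ell$, the formula $\chi(c_{k,\ell},\bar d_i,\bar d_{i+1/2})$ holds exactly when $i=k$. If $i=k$, take $\bar y=\bar e_\ell$. Suppose $i\neq k$ and $\bar y$ is fixed by $\sigma$. Applying a large power of $\sigma$, we can write $\bar y$ as a tuple of Skolem terms in entries whose row indices exceed $k$ and $i+1$. Some automorphism of $(\Q,<)$ fixes these indices and $k$, and sends $i$ to $i+1/2$. So $\bar d_i$ and $\bar d_{i+1/2}$ have the same type in $M$ over $\bar yc_{k,\ell}$, proving the claim.

Symmetrically, $\tau$ gives a formula $\chi'$ such that $\chi'(c_{k,\ell},\bar e_j,\bar e_{j+1/2})$ holds exactly when $j=\ell$. Together these form an ict-pattern of depth two in the single variable $z$, so $(M,\sigma,\tau)$ is not dp-minimal \cite[Chapter 4]{Guide}.
\end{proof}

A single map defined on the whole structure need not be elementary.

\begin{corollary}
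If $M$ is monadically NIP and $f:M\to M$ is an embedding, then $(M,f)$ is monadically NIP.
\end{corollary}

\begin{proof}
The direct limit $M'$ of $M\to M\to\cdots$ along $f$ satisfies the universal theory of $M$, so it is monadically NIP. The map $f$ extends to an automorphism $\sigma$ of $M'$, and $(M,f)$ is a substructure of $(M',\sigma)$.
\end{proof}

This fails for two embeddings. Let $M$ be the graph consisting of $\aleph_0$ countably infinite stars and a set $\{a_{i,j}:i,j\in\omega\}$ of isolated vertices. Let $f$ and $g$ both send star $n$ onto star $2n$. Let $f(a_{i,j})$ be leaf $j$ of star $2i+1$, and let $g(a_{i,j})=f(a_{j,i})$. Then $(M,f,g)$ defines a grid on the isolated vertices.

We close this section with two more sources of compatible relations. Call $D\subseteq M^k$ \emph{thin} if, for some $n$, there is no partition of the coordinates into two parts for which $D$ contains a product of two $n$-element sets. For the edge set of a nowhere dense graph, part (2) below follows from \cite{AA}.

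\begin{theorem}\label{more}
Let $M$ be monadically NIP.
\begin{enumerate}
\item Let $<$ be any well-order of $M$ and let $\phi(x,y)$ be a formula in two single variables. The partial function sending $a$ to the least $b$ with $\phi(a,b)$ is compatible with $M$.
\item Let $D\subseteq M^k$ be $0$-definable. If $D$ is thin, then every subset of $D$ is compatible with $M$. Otherwise, in some elementary extension, some subset of $D$ has the independence property.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Call the function $f$, and let $(u,v)$ be an indiscernible array of pairs. By extraction, we may assume it is indiscernible in an elementary extension of $(M,f,<)$. As before, we may assume that exactly one of $u,v$ remembers columns. Then their rows with index $0$ are mutually $L$-indiscernible.

Suppose $f(u_{0,t})=v_{0,t'}$ for some $t,t'$. We claim that row $0$ of $v$ is constant. If $t\ne t'$, this follows by varying $t'$. If $t=t'$, then $f(u_{0,r})=v_{0,r}$ for all $r$. By mutual indiscernibility every $v_{0,r'}$ is a witness for every $u_{0,r}$, so minimality forces them all to be equal. Given the claim, $f(u_{0,r})=v_{0,r'}$ holds for all $r,r'$, as required.

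(2) Suppose $D$ is thin and $R\subseteq D$. Let $\bar a$ be an indiscernible array, let $V=\col(\bar a)$, and let $U$ be the remaining coordinates. We may assume that $V\neq\emptyset$ and that $R(\bar a[V,t])$ holds for some $t$. By Lemma~\ref{link}(2), $D$ contains the product of $\{U_{0,r}:r\in\Q\}$ and $\{V_{0,r}:r\in\Q\}$. The second set is infinite, so the first is finite, and hence $U_{0,r}$ is constant. Thus $\bar a[V,r]=\bar a_{0,r}$ for all $r$, and we finish by indiscernibility.

If $D$ is not thin, then in some elementary extension it contains a product of two infinite sets, and hence a copy of the random bipartite graph.
\end{proof}

Iterating (1) $\omega$ times gives a monadically NIP expansion with Skolem functions for all formulas with one parameter variable. We do not know whether a full monadically NIP Skolemization always exists. Least witnesses do not provide one, since those of $y=x_1\vee y=x_2$ define the well-order.

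\section{Overlays over a base}

We now prove Theorem~\ref{big}. The positive directions come first.

\begin{lemma}\label{positive}
\leavevmode
\begin{enumerate}
\item Every overlay of a family of faithful expansions of $T_0$ is monadically NIP.
\item If $T_1$ is monadic over $T_0$ and $T_2$ is a monadically NIP expansion of $T_0$, then every overlay of $T_1$ and $T_2$ is monadically NIP.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar a$ be an indiscernible array in the overlay. Write $\col_k$ for $\col(\bar a)$ computed in the language $L_k$ of $T_k$.

(1) Take $V(\bar a)=\col_0$. By faithfulness this equals $\col_k$ for every factor $T_k$. Each atomic formula belongs to some factor, so Lemma~\ref{shift} gives condition (iii) of Proposition~\ref{test}.

(2) Take $V(\bar a)=\col_2$. By Lemma~\ref{shift}, it suffices to show that $\col_2$ is closed under row-linking in $L_1$. So let $u$ be row-linked in $L_1$ to $v\in\col_2$. If they are row-linked in $L_0$, then they are in $L_2$, and $u\in\col_2$.

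Otherwise, since $T_1$ is monadic over $T_0$, neither of the two rows is an $L_0$-indiscernible set. Neither is constant. By Lemma~\ref{four}, each of $u,v$ remembers rows or columns in $L_0$. No array remembers both in $L_1$ or in $L_2$, so each of $u,v$ remembers the same thing in all three languages. Hence $v\in\col_1$, so $u\in\col_1$ by Lemma~\ref{shift}, and so $u\in\col_2$.
\end{proof}

\begin{proposition}\label{equiv}
The following are equivalent for a monadically NIP expansion $T$ of $T_0$.
\begin{enumerate}
\item $T$ is faithful.
\item $T$ is mutually algebraic over $T_0$.
\item Every overlay of two copies of $T$ is monadically NIP.
\item $(M,\sigma)$ is monadically NIP whenever $M\models T$ and $\sigma$ is an automorphism of its $L_0$-reduct.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1). Lemma~\ref{positive} gives (3), and Proposition~\ref{maps} with Corollary~\ref{compat} gives (4). For (2), let $I$ be an $L_0$-indiscernible set in $M\models T$, with induced structure $I^*$. Passing to an elementary extension of $(M,I)$, we may assume $I$ is at least as large as the language of $I^*$. Every permutation $\pi$ of $I$ is a partial $L_0$-elementary map. So $(M,\pi)$ is monadically NIP, and therefore so is $(I^*,\pi)$. By Fact~\ref{MA}(2), $I^*$ is mutually algebraic.

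Now suppose (1) fails, so some array $u$ remembers columns in $L$ but not in $L_0$. It is not constant and it does not remember rows. By Lemma~\ref{four} for $T_0$, its entries are distinct and form an $L_0$-indiscernible set $I$. Thus the transposition $u_{s,t}\mapsto u_{t,s}$ extends to an automorphism $\sigma$ of the $L_0$-reduct of $\CC$. The array $u$ is indiscernible in each of $\CC$ and $\sigma(\CC)$. It remembers columns in the first and rows in the second.

Extracting from $u$ in $(\CC,\sigma(\CC))$ gives an indiscernible array that remembers both. By Lemma~\ref{four} this structure is not monadically NIP, so (3) fails. It is definable in $(\CC,\sigma)$, so (4) fails. The formulas witnessing that $u$ remembers columns are atomic in $I^*$, so the same argument shows that $(I^*,\sigma(I^*))$ is not monadically NIP. By Fact~\ref{MA}(1), (2) fails.
\end{proof}

For the remaining negative direction we have to construct a second expansion. It will be an equivalence relation placed on one or two indiscernible sets.

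\begin{lemma}\label{place}
Let $M$ be a monadically NIP $L$-structure. Let $A\subseteq M$ be either an indiscernible set $A_1$, or a union of disjoint sets $A_1,A_2$, each an indiscernible set over the other. For every equivalence relation $E$ on $A$, the structure $(M,E)$ is monadically NIP.
\end{lemma}

\begin{proof}
Name the sets $A_i$ as well. The hypothesis persists in elementary extensions, and it implies:
\begin{itemize}
\item[$(\dagger)$] Two sequences without repetitions, each lying in a single $A_i$, are mutually $L$-indiscernible unless they share an entry.
\end{itemize}
The structure $(A,E)$ is monadically stable. For an indiscernible array $\bar a$, let $\col_L(\bar a)$ be computed in $L$, and let $\col_E(\bar a)$ be the set of $A$-valued coordinates that remember columns in $(A,E)$. Let $V(\bar a)$ consist of $\col_L(\bar a)$ together with all coordinates that are row-linked in $L$ to a member of $\col_E(\bar a)$. We verify the conditions of Proposition~\ref{test}, of which (i) is clear.

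For (iii), $V(\bar a)$ is closed under row-linking in $L$, which handles the $L$-formulas. Unary predicates are constant on each coordinate. To handle $E$, by Lemma~\ref{shift} it suffices to show that the $A$-valued members of $V(\bar a)$ are exactly $\col_E(\bar a)$. Each member of $\col_E(\bar a)$ is row-linked to itself, so lies in $V(\bar a)$.

Conversely, let $u\in V(\bar a)$ be $A$-valued. Two $L$-linked rows in $A$ share an entry by $(\dagger)$. The shared entry must have the same column index in both, since otherwise the rows would be constant. So the rows are equal. Hence either rows $0$ and $1$ of $u$ are equal and non-constant, or $u$ equals a member of $\col_E(\bar a)$. In both cases $u\in\col_E(\bar a)$.

For (ii), suppose $u\in V(\bar a)\cap V(\bar a^\top)$. It cannot remember both rows and columns in $L$. Transposing if necessary, we may assume that $u$ is row-linked in $L$ to some $v\in\col_E(\bar a)$. In particular, the rows of $v$ are non-constant. There are two cases, in which cutting and linking refer to $L$.

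Suppose first that column $0$ of $u$ is linked to column $0$ of some $w\in\col_E(\bar a^\top)$. Then $u_{0,0}$ cuts both row $0$ of $v$ and column $0$ of $w$. By dp-minimality and $(\dagger)$, $v_{0,t}=w_{s,0}$ for some $s,t$. As both sequences are non-constant, $s=t=0$. So $v=w$, and this array remembers both rows and columns in $(A,E)$, contrary to Lemma~\ref{four}.

Otherwise $u$ remembers rows in $L$. Then $u_{1,1}$ cuts both $X=(v_{1,t}:t>0)$ and column $0$ of $u$, which we call $Y$. Since $\bar a$ is indiscernible, $X$ is indiscernible over $Y$. By dp-minimality and triviality, some entry of $X$ cuts $Y$. So every column of $v$ with positive index is linked to $Y$, and hence columns $1$ and $2$ of $v$ are linked. By $(\dagger)$, $v_{s,1}=v_{s',2}$ for some $s,s'$. Then $v_{s,1}=v_{s',3}$ too, so the rows of $v$ are constant, a contradiction.
\end{proof}

\begin{proposition}\label{negative}
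If a monadically NIP expansion $T$ of $T_0$ is not monadic over $T_0$, then some overlay of $T$ with a monadically NIP expansion of $T_0$ is not monadically NIP.
\end{proposition}

\begin{proof}
Take an $L$-indiscernible sequence $(a_tb_t)$ in $M\models T$ whose strands are linked in $L$ but mutually $L_0$-indiscernible, with $(a_t)$ an $L_0$-indiscernible set. Both strands are non-constant, so they are disjoint. Reindex the sequence by $\Q^2$, ordered lexicographically with the second coordinate dominant. This gives an $L$-indiscernible array $(a,b)$ whose coordinates are row-linked in $L$. Let $A_1$ and $A_2$ be the sets of entries of $a$ and $b$. We define an equivalence relation $E$ in two cases.

Suppose $A_2$ is not an $L_0$-indiscernible set. The columns of $b$ are intervals of the original sequence, so $b$ does not remember rows. By Lemma~\ref{four}, it remembers columns in $L_0$. Let $E$ be the equivalence relation on $A_1$ whose classes are the rows of $a$.

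Suppose instead that $A_2$ is an $L_0$-indiscernible set. Then each $A_i$ is an $L_0$-indiscernible set over the other. Indeed, otherwise some $L_0$-formula with parameters would order an interval of one strand. It would then split an indiscernible set into two infinite pieces, contradicting NIP. Let $E$ be the equivalence relation on $A_1\cup A_2$ whose classes are the rows of $a$ and the columns of $b$.

In both cases, Lemma~\ref{place} shows that the $L_0\cup\{E\}$-reduct of $(M,E)$ is monadically NIP, and $Th(M,E)$ is an overlay of its theory with $T$. Extract an indiscernible array $(a',b')$ from $(a,b)$ in this overlay. Then $a'$ remembers rows, $b'$ remembers columns, and the two are row-linked. By Lemmas~\ref{four} and~\ref{shift}, the overlay is not monadically NIP.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{big}]
Part (1) is Lemma~\ref{positive}(2) and Proposition~\ref{negative}, and part (2) is contained in Proposition~\ref{equiv}. For (3), let $T^*$ be the overlay. Its factors are faithful by Proposition~\ref{equiv}, so $T^*$ is monadically NIP by Lemma~\ref{positive}(1). An overlay of two copies of $T^*$ is again an overlay of faithful expansions, so $T^*$ is mutually algebraic over $T_0$ by part (2). The last sentence follows from Fact~\ref{exist}(2).
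\end{proof}

Over a pure set, \cite{BL} shows that the two classes decide the worst case for every pair of theories. Over a general base they cannot. Let $T_0$ have one infinite, coinfinite predicate $P$. Let $T_1$ and $T_2$ put an equivalence relation with infinitely many infinite classes on $P$ and on its complement, respectively. Neither is mutually algebraic over $T_0$, yet their overlay is monadically stable. The exact criterion for a pair asks whether links from the two factors can be chained together. It is an analogue of the crossing patterns for graphs in \cite{DMT}.

Given indiscernible arrays $\bar a^1,\bar a^2$ of $n$-tuples, define their \emph{row graph} on $\{1,\dots,n\}\times\Q$ as follows. Join $(i,s)$ to $(j,s')$ if, in at least one of the two arrays, row $s$ of coordinate $i$ is linked to row $s'$ of coordinate $j$. The \emph{column graph} is the row graph of the transposes.

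\begin{theorem}
The following are equivalent for monadically NIP expansions $T_1,T_2$ of $T_0$.
\begin{enumerate}
\item Some overlay of $T_1$ and $T_2$ is not monadically NIP.
\item There are indiscernible arrays $\bar a^1,\bar a^2$ in models of $T_1,T_2$ with the same $L_0$-type, and a coordinate $i$, such that $(i,0)$ and $(i,1)$ are connected both in the row graph and in the column graph.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2). By Robinson's joint consistency theorem, with constants for the entries, a model of some overlay contains an array with the $L_1$-type of $\bar a^1$ and the $L_2$-type of $\bar a^2$. After extraction it is indiscernible. If the overlay were monadically NIP, then linking would be transitive. Coordinate $i$ would then remember both rows and columns, contrary to Lemma~\ref{four}.

Conversely, suppose (2) fails, and let $\bar a$ be an indiscernible array in any overlay. Form the row graph of its two reducts, and let $V(\bar a)$ be the set of $i$ for which $(i,0)$ and $(i,1)$ are connected. Condition (i) of Proposition~\ref{test} is clear, and (ii) holds because (2) fails. If $(i,0)$ is joined to $(j,0)$, then $(i,1)$ is joined to $(j,1)$. So $V(\bar a)$ is closed under row-linking in each factor, and Lemma~\ref{shift} gives (iii). Thus the overlay is monadically NIP.
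\end{proof}

\end{document}
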